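# POLIN'S CONGRUENCE VARIETY IS FINITELY BASED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all congruence identities of Polin's variety follow from two explicit ones. This answers Jónsson's question whether some congruence variety, other than the three obvious ones, is finitely based. It follows that there is a strongest lattice identity which fails to imply congruence modularity, and that an identity prevents tails in minimal sets exactly when it is not a consequence of this one.

## 1. Introduction

The *congruence variety* $\mathrm{CV}(\mathcal V)$ of a variety $\mathcal V$ is the variety of lattices generated by the congruence lattices of members of $\mathcal V$. Its identities are the *congruence identities* of $\mathcal V$. Such identities can have strong consequences for the algebras themselves. For example, Kearnes and Kiss [9] showed that a tail in a minimal set of a finite algebra $\mathbf A$ produces a pentagon in the congruence lattice of a subalgebra of $\mathbf A^2$. Thus the modular law rules out tails. Which other laws do?

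This question leads to one particular variety. Polin [11] found a variety $\mathcal P$ that satisfies a nontrivial congruence identity without being congruence modular. Day and Freese [1] then proved that every nonmodular congruence variety contains $\mathrm{CV}(\mathcal P)$. So the laws that fail to force modularity are the laws of $\mathrm{CV}(\mathcal P)$, and one would like to have a basis for them.

The known results about bases have been negative. Three congruence varieties are finitely based for obvious reasons: the trivial variety, the variety of distributive lattices, and the variety of all lattices. Jónsson [8] asked whether there are any others. Freese [2] proved that there is no other modular one. Freese and Lipparini [3] extended this to all varieties that satisfy a nontrivial congruence identity and are not congruence semidistributive. To our knowledge the semidistributive case, which includes $\mathcal P$, has remained open.

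In this paper we show that the answer to Jónsson's question is yes. Consider the lattice identities

$$x\wedge\bigl(w\vee(y\wedge(u\vee v))\bigr)\ \le\ w\vee(y\wedge u)\vee(y\wedge v)\vee\bigl(x\wedge y\wedge(u\vee v)\bigr),\tag{I}$$

$$x\wedge(y\vee z)\ \le\ y\vee\bigl(x\wedge(z\vee(x\wedge y))\bigr).\tag{II}$$

Our main result is the following. *A lattice belongs to the congruence variety of Polin's variety if and only if it satisfies* (I) *and* (II). *The identity* (I) *alone defines a second, strictly larger, congruence variety, which comes from a variety generated by two two-element algebras.* The proof also determines the complexity of the problem whether a given lattice identity implies congruence modularity. Day and Freese showed that this problem is decidable, and we show that it is NP-complete.

Our description of the congruences of algebras in $\mathcal P$ is a reformulation of the one in [1], and nontrivial identities valid in $\mathrm{CV}(\mathcal P)$ were already found in [1] and [11]. The new point is that finitely many suffice. The idea of reading a lattice identity as a statement about join irreducible elements, after passing to the filter lattice if necessary, is taken from work of Nation [10] and of Semenova and Wehrung [12]. Our frames and trees are modeled on the Kripke semantics of intuitionistic logic.

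Algebras are written in bold face, and varieties in script. An inequality $s\le t$ between lattice terms is regarded as an identity. A *down-set* of a poset is a subset that is closed downward, and ${\downarrow}X$ is the down-set generated by $X$. Tame congruence theory [6] is needed only in Corollary 4.2.

## 2. Frames and Congruences

A *frame* over a finite set $Z$ is a finite poset $W$ in which each point $p$ is assigned a subset $c(p)\subseteq Z$, called its *level*. The frame is *monotone* if $q\le p$ implies $c(q)\subseteq c(p)$. For $R\subseteq Z$, a point $p$ is *$R$-clear* if $c(p)\cap R=\emptyset$. For a down-set $K$ of $W$, put
$$\Box_RK=\{p\in W:\text{ every $R$-clear point } q\le p \text{ lies in } K\}.$$
This is a down-set containing $K$, and it has the same $R$-clear points as $K$. Hence $\Box_R$ is a closure operator on down-sets. Also, $R\subseteq R'$ implies $\Box_RK\subseteq\Box_{R'}K$.

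Let $\Gamma(W)$ be the set of pairs $x=(R_x,K_x)$ in which $R_x\subseteq Z$ and $K_x$ is a down-set with $\Box_{R_x}K_x=K_x$. Ordered by inclusion in both components, $\Gamma(W)$ is a lattice with
$$x\wedge y=(R_x\cap R_y,\ K_x\cap K_y),\qquad x\vee y=\bigl(R_x\cup R_y,\ \Box_{R_x\cup R_y}(K_x\cup K_y)\bigr).$$
In particular, $x\mapsto R_x$ is a homomorphism into a Boolean lattice. Two immediate consequences of the definitions will be used repeatedly.

- An $R_{x\vee y}$-clear point of $K_{x\vee y}$ lies in $K_x\cup K_y$.
- We have $x\le y$ if and only if $R_x\subseteq R_y$ and every $R_y$-clear point of $K_x$ lies in $K_y$.

We begin with the easy direction.

**Theorem 2.1.** *For every frame $W$ the lattice $\Gamma(W)$ satisfies* (I). *If $W$ is monotone, then $\Gamma(W)$ also satisfies* (II).

*Proof.* We show that for $x,w,d,d'\in\Gamma(W)$,
$$R_d\subseteq R_{d'}\quad\Longrightarrow\quad x\wedge(w\vee d)\le w\vee d'\vee(x\wedge d).\tag{2.1}$$
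This gives (I), with $d=y\wedge(u\vee v)$ and $d'=(y\wedge u)\vee(y\wedge v)$. The first component of the right side of (2.1) contains $R_w\cup R_d$, and hence contains the first component of the left side. A point of $K_x\cap K_{w\vee d}$ that is clear for the right side is $R_{w\vee d}$-clear. It therefore lies in $K_w$ or in $K_x\cap K_d$. This proves (2.1).

Now let $W$ be monotone. The first components satisfy (II), since distributive lattices do. Let $p\in K_x\cap K_{y\vee z}$ be clear for the right side of (II). Then $p$ is $R_y$-clear. Suppose that $q\le p$ is $R_{z\vee(x\wedge y)}$-clear. Then $q$ is $R_z$-clear, and by monotonicity it is also $R_y$-clear. So $q\in K_y\cup K_z$. As $q\in K_x$, we get $q\in K_z\cup K_{x\wedge y}$. This shows that $p\in K_{z\vee(x\wedge y)}$. Since $p\in K_x$, the point $p$ belongs to the right side of (II). □

Next we introduce the algebras. Let $\mathbf E$ and $\mathbf I$ have universe $\{0,1\}$, the usual meet, and two unary operations:
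$$\text{in }\mathbf E:\quad x'=x,\quad x^+=1-x;\qquad\qquad\text{in }\mathbf I:\quad x'=1-x,\quad x^+=1.$$
*Polin's variety* $\mathcal P$ is the variety generated by $\mathbf E$ and $\mathbf I$. (The constant $1$, usually included in the signature, is the term $(x\wedge x^+)^+$.) The term $x+y=(x^+\wedge y^+)^+$ is the join in $\mathbf E$ and is constantly $1$ in $\mathbf I$. Let $\mathcal Q$ be the variety generated by the reducts of $\mathbf E$ and $\mathbf I$ to the three operations $x\wedge y$, $x'$ and $x+y$.

Let $Y$ be a finite poset and $\Omega$ a finite set. Suppose that for each down-set $b$ of $Y$ we have a Boolean subalgebra $S_b$ of the power set of $\Omega$, and that $S_b\subseteq S_d$ whenever $d\subseteq b$. The set $C=\{(b,\sigma):\sigma\in S_b\}$ is closed under the operations
$$(b,\sigma)\wedge(d,\tau)=(b\cap d,\sigma\cap\tau),\qquad (b,\sigma)'=(b,\Omega-\sigma),\qquad (b,\sigma)+(d,\tau)=(b\cup d,\Omega).$$
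The resulting algebra $\mathbf C$ is a subalgebra of a product of powers of the two generators of $\mathcal Q$. We call it a *standard algebra* of $\mathcal Q$. If $Y$ is an antichain, then $C$ is also closed under $(b,\sigma)^+=(Y-b,\Omega)$, and we obtain a *standard algebra* of $\mathcal P$.

Every finitely generated free algebra of $\mathcal Q$ or $\mathcal P$ is isomorphic to a standard algebra. Indeed, it is a subalgebra of some $\mathbf E^n\times\mathbf I^k$, or of the reduct of such a product. Its first components form a finite distributive lattice, which is Boolean in the case of $\mathcal P$, and which we identify with the lattice of down-sets of a poset $Y$. The set $S_b$ of second components occurring with $b$ contains $\Omega$, by the term $x+x$, and is closed under intersection and complement. Meeting with $(d,\Omega)$ shows that $S_b\subseteq S_d$ for $d\subseteq b$.

To a standard algebra $\mathbf C$ we attach a frame $W_{\mathbf C}$ over $Y$. Its points are the pairs $(b,\alpha)$ with $\alpha$ an atom of $S_b$, ordered by inclusion in both components. The level of $(b,\alpha)$ is the set of maximal elements of $b$. If $Y$ is an antichain, this frame is monotone.

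For $R\subseteq Y$ write $b_R={\downarrow}(b-R)$. The congruences of the lattice of down-sets of $Y$ are the relations "$b-R=d-R$", one for each $R\subseteq Y$, and $b_R$ is the least member of the class of $b$. A point $(b,\alpha)$ is $R$-clear if and only if $b=b_R$.

**Lemma 2.2.** *If $\mathbf C$ is a standard algebra of $\mathcal Q$ or of $\mathcal P$, then $\mathrm{Con}(\mathbf C)\cong\Gamma(W_{\mathbf C})$.*

*Proof.* If $(d,\gamma)\le(b,\alpha)$ is $R$-clear, then $d=d_R\subseteq b_R$. So $(d,\gamma)\le(b_R,\beta)$ for some atom $\beta\subseteq\alpha$ of $S_{b_R}$. Hence, for any down-set $K$,
$$(b,\alpha)\in\Box_RK\iff (b_R,\beta)\in K\text{ for all atoms }\beta\subseteq\alpha\text{ of }S_{b_R}.\tag{2.2}$$

Let $\theta\in\mathrm{Con}(\mathbf C)$. The elements $(b,\Omega)$ form a lattice under $\wedge$ and $+$, and the restriction of $\theta$ to this lattice is given by some $R\subseteq Y$. Let $K$ be the set of points $(b,\alpha)$ with $(b,\alpha)\equiv_\theta(b,\emptyset)$. Taking meets shows that $K$ is a down-set. Meeting $(b,\Omega)\equiv_\theta(b_R,\Omega)$ with $(b,\sigma)$ gives
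$$(b,\sigma)\equiv_\theta(b_R,\sigma).$$
For fixed $b$, the restriction of $\theta$ to the elements $(b,\sigma)$ is a congruence of the Boolean algebra $S_b$. These two facts and (2.2) show that $\Box_RK=K$. Together with the term $x+x$, they also show that $(b,\sigma)\equiv_\theta(d,\tau)$ if and only if
$$b-R=d-R,\ \text{ and }\ (b_R,\beta)\in K\text{ for all atoms }\beta\subseteq\sigma\mathbin{\triangle}\tau\text{ of }S_{b_R}.\tag{2.3}$$

Conversely, let $(R,K)\in\Gamma(W_{\mathbf C})$. Then (2.3) defines an equivalence relation on $C$. It is plainly compatible with $'$ and $+$, and also with ${}^+$ when $Y$ is an antichain. It is compatible with $\wedge$, because $K$ is a down-set and meeting with a fixed element can only shrink $b_R$ and $\sigma\mathbin{\triangle}\tau$. By (2.2), the pair attached to this congruence is $(R,K)$. The two correspondences are therefore mutually inverse, and both preserve order. □

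An identity that fails in the congruence lattice of an algebra already fails in that of a finitely generated subalgebra, and hence in that of a finitely generated free algebra. So Theorem 2.1 and Lemma 2.2 have the following consequence.

**Corollary 2.3.** $\mathrm{CV}(\mathcal Q)$ *satisfies* (I), *and* $\mathrm{CV}(\mathcal P)$ *satisfies* (I) *and* (II). □

The frames $W_{\mathbf C}$ are rather special, but they can imitate any tree. By a *tree* we mean a frame with the following properties: it has a largest point, called the *root*; the points above any given point form a chain; and every minimal point, or *leaf*, has empty level.

**Lemma 2.4.** *Let $W$ be a tree. There are a standard algebra $\mathbf C$ of $\mathcal Q$ and a lattice homomorphism $h:\Gamma(W)\to\mathrm{Con}(\mathbf C)$ such that $h(x)\not\le h(y)$ whenever the root lies in $K_x-K_y$. If $W$ is monotone, then $\mathbf C$ can be taken to be a standard algebra of $\mathcal P$.*

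*Proof.* We choose a poset $Y$, a map $\lambda:Y\to Z$, and a set $Y_p\subseteq Y$ for each $p\in W$.

If $W$ is monotone, let $Y$ be the antichain $Z$, let $\lambda$ be the identity, and let $Y_p=c(p)$.

Otherwise, let $Y$ be the set of nonempty words over $Z$ of length at most $|W|$, with $y\le y'$ when $y'$ is a prefix of $y$. Let $\lambda(y)$ be the last letter of $y$. If $p_0>p_1>\dots>p_k=p$ are all the points above $p$, let $Y_p$ be the set of words $z_0z_1\cdots z_k$ with $z_i\in c(p_i)$ for all $i$.

In either case, for a down-set $b$ of $Y$ put
$$A_b=\{p\in W:Y_p\subseteq b\}.$$
This is a down-set of $W$ containing all the leaves. We have $A_Y=W$, and $d\subseteq b$ implies $A_d\subseteq A_b$.

**Claim 2.5.** *Let $R\subseteq Z$ and $R'=\lambda^{-1}(R)$.*

1. *If $b=b_{R'}$, then every maximal point of $A_b$ is $R$-clear.*
2. *Every $R$-clear point of $A_b$ lies in $A_{b_{R'}}$.*

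*Proof.* If $p\in A_b$ is $R$-clear, then $Y_p$ is disjoint from $R'$. So $Y_p\subseteq b-R'\subseteq b_{R'}$, which proves (2).

In the monotone case, $b=b_{R'}$ says that $b\cap R=\emptyset$, and (1) follows. In the other case, suppose that $p$ is maximal in $A_b$ and that $z\in c(p)\cap R$. If $p$ is the root, let $y$ be the empty word. If not, then the upper cover $q$ of $p$ is not in $A_b$, and we choose $y\in Y_q-b$. Now $yz\in Y_p\subseteq b$, while no proper prefix of $yz$ lies in $b$. Thus $yz$ is a maximal element of $b$ belonging to $R'$, so $b\ne b_{R'}$. ∎

Let $\Omega$ be the set of leaves, and let $\Omega_p$ be the set of leaves below $p$. As $p$ ranges over the maximal points of $A_b$, the sets $\Omega_p$ partition $\Omega$. Let $S_b$ be the Boolean algebra with these atoms. If $d\subseteq b$, then each maximal point of $A_d$ lies below a maximal point of $A_b$, so $S_b\subseteq S_d$. This defines a standard algebra $\mathbf C$, which belongs to $\mathcal P$ in the monotone case.

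Define $\varphi:W_{\mathbf C}\to W$ by $\varphi(b,\Omega_p)=p$, where $p$ is maximal in $A_b$. This map preserves order, and $\varphi(Y,\Omega)$ is the root. We show that
$$\varphi^{-1}(\Box_RK)=\Box_{R'}\,\varphi^{-1}(K)\tag{2.4}$$
for each down-set $K$ of $W$, where $R'=\lambda^{-1}(R)$.

By Claim 2.5(1), $\varphi$ maps $R'$-clear points to $R$-clear points. This gives the inclusion $\subseteq$. For the other inclusion, let $(b,\Omega_p)$ belong to the right side, with $p$ maximal in $A_b$, and let $q\le p$ be $R$-clear. Put $d=b_{R'}$. By Claim 2.5(2), $q$ lies below a maximal point $q'$ of $A_d$. The points $p$ and $q'$ are comparable, and $q'\in A_b$, so $q'\le p$. Thus $(d,\Omega_{q'})$ is an $R'$-clear point below $(b,\Omega_p)$. Therefore $q'\in K$, and so $q\in K$.

By (2.4), the map $(R,K)\mapsto(\lambda^{-1}(R),\varphi^{-1}(K))$ is a lattice homomorphism from $\Gamma(W)$ to $\Gamma(W_{\mathbf C})$. The root is in the image of $\varphi$, so composing with the isomorphism of Lemma 2.2 gives the required $h$. □

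## 3. Identities and Trees

In this section we show that a failure of an identity in a lattice satisfying (I) can be transferred to a tree. If the lattice also satisfies (II), the tree will be monotone.

Fix a lattice $L$ satisfying (I), and elements $a_1,\dots,a_m\in L$. Let $F$ be the lattice of nonempty filters of $L$, ordered by reverse inclusion, and identify each element of $L$ with its principal filter. The lattice $F$ has a least element $0$, and it satisfies the same identities as $L$ (see [4, Chapter I, §4] for the dual statement). For $r\in F$ and $e\in L$, the relation $r\le e$ means $e\in r$. So Zorn's Lemma gives the following.

$$\text{If } r\in F,\ e\in L \text{ and } r\not\le e,\text{ then some } r'\le r \text{ is minimal with } r'\not\le e.\tag{3.1}$$

Every element strictly below such an $r'$ is below $e$. In particular, $r'$ is join irreducible.

The lattice $F$ is join semidistributive. Indeed, suppose that $e\vee f=e\vee g$. Substituting $x=v=g$, $w=u=e$ and $y=f$ in (I) gives $g\le e\vee(f\wedge g)$, so $e\vee g=e\vee(f\wedge g)$.

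Let $Z$ be the set of nonempty subsets of $\{1,\dots,m\}$, and for $T\in Z$ put $a_T=\bigwedge_{j\in T}a_j$. For a lattice term $t$ in the variables $x_1,\dots,x_m$, let $R(t)\subseteq Z$ be defined by
$$R(x_j)=\{T:j\in T\},\qquad R(u\wedge v)=R(u)\cap R(v),\qquad R(u\vee v)=R(u)\cup R(v).$$
This set is never empty. Write
$$\bar t=t(a_1,\dots,a_m),\qquad t^\circ=\bigvee_{T\in R(t)}a_T.$$
Thus $t^\circ$ is the value of the disjunctive normal form of $t$. An induction on $t$ shows that $a_T\le\bar t$ for all $T\in R(t)$, so $t^\circ\le\bar t$.

**Lemma 3.1.** *If $r,w\in F$ and $r\le w\vee\bar t$, then $r\le w\vee t^\circ\vee(r\wedge\bar t)$. Consequently,*
$$r\le\bar u\vee\bar v\quad\Longrightarrow\quad r\le(u\vee v)^\circ\vee(r\wedge\bar u)\vee(r\wedge\bar v).\tag{3.2}$$

*Proof.* We use induction on the number of occurrences of variables in $t$. If $t$ is a meet of variables, then $\bar t=t^\circ$. Otherwise, after rearranging meets, either $t=t_1\vee t_2$ or $t=y\wedge(u\vee v)$ for some terms $y,u,v$. In the second case put $t_1=y\wedge u$ and $t_2=y\wedge v$.

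In both cases the $t_i$ are shorter than $t$, we have $\bar t_i\le\bar t$ and $t^\circ=t_1^\circ\vee t_2^\circ$, and
$$r\le w\vee(r\wedge\bar t)\vee\bar t_1\vee\bar t_2.$$
The last inequality is trivial in the first case and is an instance of (I) in the second. Applying the induction hypothesis to $t_1$ and then to $t_2$ proves the first statement. Applying that statement to $u$ and then to $v$ proves (3.2). □

For $D\subseteq Z$, call $r\in F$ *$D$-prime* if, for all terms $u$ and $v$ with $R(u\vee v)\subseteq D$,
$$r\le\bar u\vee\bar v\quad\Longrightarrow\quad r\le\bar u\ \text{ or }\ r\le\bar v.$$
Every element is $\emptyset$-prime, and $0$ is $Z$-prime.

**Lemma 3.2.** *If $r\not\le\bar t$, then there is an $R(t)$-prime element $r'\le r$ with $r'\not\le\bar t$.*

*Proof.* Choose $r'$ by (3.1), with $e=\bar t$. Suppose that $R(u\vee v)\subseteq R(t)$ and $r'\le\bar u\vee\bar v$. Then $(u\vee v)^\circ\le\bar t$. If both $r'\wedge\bar u$ and $r'\wedge\bar v$ were strictly below $r'$, they would be below $\bar t$, and (3.2) would give $r'\le\bar t$. □

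To build a monotone tree we must take this step without losing the primeness that $r$ already has. Primeness is not inherited by smaller elements, so we carry along a second property. Say that $z\in F$ is *inert for* $r$ if, for all $w\in F$,
$$r\le z\vee w\quad\Longrightarrow\quad r\le(r\wedge z)\vee w.$$
Call $r$ *$D$-inert* if $a_T$ is inert for $r$ for every $T\in D$. The next lemma is the only place in this section where (II) is used.

**Lemma 3.3.** *Assume that $L$ also satisfies* (II). *Let $r$ be $D$-inert, let $r\not\le\bar t$, and put $D'=D\cup R(t)$. Then there is an element $r'\le r$ with $r'\not\le\bar t$ which is both $D'$-inert and $D'$-prime.*

*Proof.* Choose $D_0\subseteq D$ maximal with the property that $r$ is not below
$$e=\bar t\vee\bigvee_{T\in D_0}a_T.$$
Note that $e\in L$. If $T\in D-D_0$, then $r\le e\vee a_T$. Since $a_T$ is inert for $r$, it follows that $e\vee r=e\vee(r\wedge a_T)$. By join semidistributivity, $e\vee r=e\vee r_0$, where
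$$r_0=r\wedge\bigwedge_{T\in D-D_0}a_T.$$
Hence $r_0\not\le e$. By (3.1), choose $r'\le r_0$ minimal with $r'\not\le e$. Then $r'\le r$ and $r'\not\le\bar t$.

We show that $r'$ is $D'$-inert. Let $T\in D'$ and $z=a_T$. If $T\in D-D_0$, then $r'\le z$, and $z$ is trivially inert for $r'$. Otherwise $T\in D_0\cup R(t)$, so $z\le e$. If $r'\le z\vee w$, then (II) gives
$$r'\le z\vee\bigl(r'\wedge(w\vee(r'\wedge z))\bigr).$$
As $z\le e$ and $r'\not\le e$, the second joinand is not below $e$. By minimality it equals $r'$. Thus $r'\le w\vee(r'\wedge z)$, as required.

Finally, suppose that $R(u\vee v)\subseteq D'$ and $r'\le\bar u\vee\bar v$. By (3.2),
$$r'\le\bigvee_{T\in R(u\vee v)}a_T\ \vee(r'\wedge\bar u)\vee(r'\wedge\bar v).$$
Inertness allows us to replace the joinands $a_T$ by $r'\wedge a_T$, one at a time. Each of these $a_T$ is below $\bar u$ or below $\bar v$. Hence $r'=(r'\wedge\bar u)\vee(r'\wedge\bar v)$. Since $r'$ is join irreducible, it is below $\bar u$ or below $\bar v$. □

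**Theorem 3.4.** $\mathrm{CV}(\mathcal Q)$ *is the class of all lattices satisfying* (I), *and* $\mathrm{CV}(\mathcal P)$ *is the class of all lattices satisfying* (I) *and* (II).

*Proof.* In view of Corollary 2.3, it suffices to prove the following. If an inequality $s\le t$ fails in a lattice $L$ satisfying (I), then it fails in $\mathrm{CV}(\mathcal Q)$; and if $L$ also satisfies (II), then it fails in $\mathrm{CV}(\mathcal P)$. Choose $a_1,\dots,a_m\in L$ with $\bar s\not\le\bar t$, and use the notation above.

We construct a tree $W$ in which each point $p$ carries a label $(r_p,D_p)$, where $D_p\subseteq Z$ and $r_p\in F$ is $D_p$-prime. The root has label $(\bar s,\emptyset)$. The remaining points are created by a recursive procedure, which we call *refuting the term $u$ at the point $p$*. It is invoked only when $r_p\not\le\bar u$, and it runs as follows.

- If $u=u_1\wedge u_2$, choose $i$ with $r_p\not\le\bar u_i$, and refute $u_i$ at $p$.
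- If $u$ is a variable or a join, add a new lower cover $q$ of $p$ whose label satisfies $r_q\le r_p$, $\ r_q\not\le\bar u$ and $D_q\supseteq R(u)$. If $u=u_1\vee u_2$, go on to refute both $u_1$ and $u_2$ at $q$.

In general we obtain the label of $q$ from Lemma 3.2, with $D_q=R(u)$. When $L$ satisfies (II) we use Lemma 3.3 instead, with $D_q=D_p\cup R(u)$. That lemma applies at every step, since the root is trivially $\emptyset$-inert and each $r_q$ it supplies is $D_q$-inert.

Refute $t$ at the root. Then attach, below each minimal point of the resulting poset, a new leaf with label $(0,Z)$. Define the level of $p$ to be $c(p)=Z-D_p$. Thus $p$ is $R$-clear if and only if $R\subseteq D_p$. The frame $W$ is a tree, and it is monotone when $L$ satisfies (II). Moreover, $q\le p$ implies $r_q\le r_p$.

Assign to the variable $x_j$ the element
$$\bigl(R(x_j),\ \Box_{R(x_j)}\{p:r_p\le a_j\}\bigr)\in\Gamma(W).$$
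Under this assignment the value of a term $u$ has the form $(R(u),K_u)$.

**Claim 3.5.** *If $r_p\le\bar u$, then $p\in K_u$.*

*Proof.* We use induction on $u$. The cases of a variable and of a meet are immediate. Let $u=u_1\vee u_2$, and let $q\le p$ be $R(u)$-clear. Then $R(u)\subseteq D_q$ and $r_q\le\bar u_1\vee\bar u_2$. Since $r_q$ is $D_q$-prime, we have $r_q\le\bar u_i$ for some $i$, and so $q\in K_{u_i}$. This shows that $p\in\Box_{R(u)}(K_{u_1}\cup K_{u_2})=K_u$. ∎

**Claim 3.6.** *If $u$ was refuted at $p$ during the construction, then $p\notin K_u$.*

*Proof.* Again we use induction on $u$, and the case of a meet is immediate. In the other cases, the point $q$ created for $u$ is an $R(u)$-clear point below $p$. If $u=x_j$, then $r_q\not\le a_j$, so $p\notin K_u$. If $u=u_1\vee u_2$, then $q\notin K_{u_1}\cup K_{u_2}$ by the induction hypothesis, so again $p\notin K_u$. ∎

By the two claims, the root lies in $K_s-K_t$. Lemma 2.4 now shows that $s\le t$ fails in the congruence lattice of a finite algebra in $\mathcal Q$, and of a finite algebra in $\mathcal P$ if $L$ satisfies (II). □

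## 4. Identities and Tails

We first record the answer to Jónsson's question.

**Corollary 4.1.** $\mathrm{CV}(\mathcal P)$ *and* $\mathrm{CV}(\mathcal Q)$ *are distinct finitely based congruence varieties. Neither is modular, and neither is the variety of all lattices.*

*Proof.* The algebra $\mathbf E\times\mathbf I$ is a standard algebra of $\mathcal P$. Its frame is a two-element chain, in which the top point has a one-element level and the bottom point has empty level. By Lemma 2.2 its congruence lattice is a pentagon. So neither variety is modular. Neither contains $M_3$, since (I) implies join semidistributivity.

To separate the two, let $W$ be the chain $p_0>p_1>p_2$ with levels $\{1\}$, $\{2\}$ and $\emptyset$, respectively. In $\Gamma(W)$ put
$$x=(\emptyset,W),\qquad y=(\{2\},\emptyset),\qquad z=(\{1\},\{p_2\}).$$
The left side of (II) is $x$, and the right side is $(\{2\},\{p_1,p_2\})$. So $\Gamma(W)$ satisfies (I) but not (II). □

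The two identities can be merged into one. If we write them as $s_1\le t_1$ and $s_2\le t_2$ in disjoint sets of variables, then together they are equivalent to $s_1\wedge s_2\le t_1\wedge t_2$. The next corollary therefore shows that there is a single strongest lattice identity that does not imply congruence modularity. It also answers the question from which we started.

**Corollary 4.2.** *For a lattice identity $\varepsilon$ the following are equivalent.*

1. *In every locally finite variety having $\varepsilon$ as a congruence identity, all minimal sets of finite algebras have empty tails.*
2. *Every variety having $\varepsilon$ as a congruence identity is congruence modular.*
3. *Some lattice satisfying* (I) *and* (II) *fails $\varepsilon$.*

*Proof.* Assume (3). Then $\varepsilon$ fails in $\mathrm{CV}(\mathcal P)$ by Theorem 3.4. By the theorem of Day and Freese [1], every nonmodular congruence variety contains $\mathrm{CV}(\mathcal P)$. This proves (2).

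Theorem 2.4 of [9] says that a nonempty tail in a finite algebra $\mathbf A$ yields a pentagon in $\mathrm{Con}(\mathbf S)$ for some $\mathbf S\le\mathbf A^2$. Hence (2) implies (1).

If (3) is false, then $\varepsilon$ is a congruence identity of the locally finite variety $\mathcal P$. The congruence lattice of $\mathbf E\times\mathbf I$ is a pentagon. Its critical quotient does not have type $\mathbf 1$, since the algebra has a semilattice operation. By Theorem 2.1 of [9], the minimal sets for the critical quotient of such a pentagon have nonempty tails. So (1) is false. □

The tree built in the proof of Theorem 3.4 follows the shape of the term $t$, so it is small. This allows us to determine the cost of testing the conditions above. The hardness argument below starts from the known hardness of testing identities in distributive lattices [7].

**Corollary 4.3.** *It is NP-complete to decide whether a lattice identity, given as a pair of terms, implies congruence modularity.*

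*Proof.* By Corollary 4.2, the problem is to decide whether the identity fails in $\mathrm{CV}(\mathcal P)$. It is enough to consider an inequality $s\le t$.

If it fails, then the proof of Theorem 3.4 gives a failure in $\Gamma(W)$, where $W$ is a monotone tree with at most $2(n+1)$ points and $n$ is the number of occurrences of subterms in $t$. The set $Z$ may be exponentially large, but we can shrink it. For each point $p$ and each subterm $u$ of $s$ or $t$ such that $p$ is not $R(u)$-clear, keep one element of $c(p)\cap R(u)$. Discard the rest of $Z$. For each such subterm $u$ the set of $R(u)$-clear points is unchanged, and therefore so is $K_u$.

We obtain a monotone frame of polynomial size, together with an assignment under which $s\le t$ fails. This can be verified in polynomial time. Conversely, any such frame shows that $s\le t$ fails in $\mathrm{CV}(\mathcal P)$, by Theorems 2.1 and 3.4. So the problem is in NP.

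For hardness, take a Boolean formula in conjunctive normal form in the variables $y_1,\dots,y_k$, and regard each negated literal $\neg y_i$ as a new variable $z_i$. Let $f$ be the meet of all the clauses and all the terms $y_i\vee z_i$, and let $g=\bigvee_i(y_i\wedge z_i)$. The formula is satisfiable if and only if $f\le g$ fails in the two-element lattice. With new variables $x$ and $w$, consider
$$x\wedge(w\vee f)\le w\vee g\vee(x\wedge f).\tag{4.1}$$

If $f\le g$ holds in the two-element lattice, then it holds in all Boolean lattices. By (2.1) and Lemma 2.2, the inequality (4.1) then holds in $\mathrm{CV}(\mathcal P)$.

Otherwise, take the pentagon $\{0,a,a',b,1\}$ with $a<a'$. Assign values in $\{0,b\}$ to the variables of $f$ and $g$ so that $f=b$ and $g=0$, and put $x=a'$ and $w=a$. Then (4.1) reads $a'\le a$, so it fails in $\mathrm{CV}(\mathcal P)$. □

By [3], the congruence varieties still to be examined for finite bases all come from congruence semidistributive varieties. We do not know whether infinitely many of them are finitely based.
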